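\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VR}{\mathcal{V}_{\mathcal{R}}}
\newcommand{\lmin}{\ell_{\min}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\dist}{dist}

\title[Spectral curves of quantum graphs]
{Spectral curves of quantum graphs:\\ the mean Robin--Neumann gap from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\delta$ coupling of strength $\sigma$ at some vertices of a compact metric
graph of length $L$ shifts the Laplace eigenvalues, on average, by
$\frac{2\sigma}{L}\sum_v 1/\deg(v)$. We give a short, self-contained proof of
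this theorem of Sofer. It consists of Parseval's identity, applied to wave
packets inside the edges, and the variational principle for sums of
eigenvalues. It covers all edge lengths and all real $\sigma$ at once, and it
determines the sum of the first $N$ shifts up to a bounded error.

We also prove the other central result of Sofer's thesis, the index formula for
the $s$ deficiency, by splitting a single quadratic form. No spectral flow is
needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When the boundary conditions of a Laplacian depend on a parameter, its
eigenvalues trace out spectral curves. One may ask how far these curves rise,
and how many of them cross a given level.

For a planar domain $\Omega$, Rudnick, Wigman and Yesha \cite{RWY} showed that
the differences between Robin and Neumann eigenvalues have mean value
$2\sigma|\partial\Omega|/|\Omega|$, where $\sigma$ is the Robin parameter. Star
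graphs were studied by Rivi\`ere and Royer \cite{RR}. For an arbitrary compact
metric graph of length $L$, with a $\delta$ coupling on a set $\VR$ of vertices,
Sofer \cite[Theorem 3.3]{So} obtained
\begin{equation}\label{eq:mean}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\bigl(\lambda_n(\sigma)-\lambda_n(0)\bigr)
=\frac{2\sigma}{L}\sum_{v\in\VR}\frac1{\deg(v)} .
\end{equation}
This is the main theorem that we reprove.

Two lines of proof are available. Both integrate the Hadamard formula for
$\lambda_n'(\sigma)$ and then need a local Weyl law, that is, the mean of the
squared eigenfunctions at a vertex. In \cite{So} and in the work of Band, Schanz
and Sofer \cite{BSS}, this law comes from an ergodic theorem on the secular
manifold. The edge lengths are first taken rationally independent, and a further
argument is given to remove that assumption. The shortest earlier proof known to
us is that of Bifulco and Kerner \cite{BK}, who also allow potentials. Following
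Borthwick, Harrell and Jones \cite{BHJ}, they combine Karamata's Tauberian
theorem with the small-time asymptotics of the heat kernel at a vertex, which
they take from \cite{BER}.

The proof below uses no ergodic theorem, heat kernel, Tauberian theorem or
perturbation theory. Its starting point is that the local Weyl law at a vertex
can be read off from the interiors of the edges. Wave packets on different
half-edges are orthogonal, because their supports are disjoint. By Parseval's
identity, the wave amplitudes of the eigenfunctions on different half-edges are
then uncorrelated, with equal mean squares. The vertex condition expresses
$f_n(v)$ through the sum of the $\deg(v)$ outgoing amplitudes, and this produces
the factor $1/\deg(v)$. Two applications of Ky Fan's inequality \cite{Fan} give
\eqref{eq:mean}, with an error $O(1/N)$. The theorems cited above assert only
the limit.

The tools themselves are classical. Integrating Parseval's identity over a
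family of wave packets is the coherent state method, see \cite{Be} and
\cite[Chapter 12]{LL}. The reduction of the mean gap to boundary values of
eigenfunctions comes from \cite{RWY}. For the relation between mean gaps and
eigenvalue sums on domains, see Frank and Larson \cite{FL}.

The second question, about crossings, leads to nodal index theorems. On domains,
the nodal deficiency is the Morse index of a Dirichlet-to-Neumann map
\cite{CJM,BCM}. Sofer \cite[Theorem 3.6]{So} extended this on graphs from nodal
points to the points where $f'/f$ takes a prescribed value $s$; see also Band,
Prokhorova and Sofer \cite{BPS}. Both proofs follow the spectral flow of a family
of vertex conditions. We give a direct proof that involves no family of
operators. It adapts the counting formula of Friedlander \cite{Fr} and uses
Jacobi's ground state identity.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} states
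the results. The whole proof of \eqref{eq:mean} is contained in
Section~\ref{sec:tools} and Subsections~\ref{sub:weyl} and~\ref{sub:mean}.
Sections~\ref{sec:tools2} and~\ref{sec:index} prove the index formula and are
independent of that proof. Section~\ref{sec:discussion} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum graphs and the Robin--Neumann gap}

Let $\Gamma$ be a compact connected metric graph with $V$ vertices, total length
$L$ and shortest edge length $\lmin$. Loops and multiple edges are allowed. Each
edge gives two directed edges $b$ and $\hat b$. We identify $b$ with
$[0,\ell_b]$, with $x=0$ at its initial vertex. The set of directed edges leaving
$v$ is $E_v$, and $\deg(v)=|E_v|$.

Let $H^1(\Gamma)$ be the space of continuous functions that are $H^1$ on each
edge. Fix a set $\VR$ of vertices. For $\sigma\in\R$ and $u\in H^1(\Gamma)$ put
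\[
Q_\sigma(u)=\int_\Gamma|u'|^2+\sigma R(u),\qquad R(u)=\sum_{v\in\VR}|u(v)|^2 .
\]
This is the form of the operator $H(\sigma)=-d^2/dx^2$ on continuous functions
with
\begin{equation}\label{eq:delta}
\sum_{b\in E_v}(u|_b)'(0)=\sigma_vu(v),
\end{equation}
where $\sigma_v=\sigma$ on $\VR$ and $\sigma_v=0$ elsewhere. The operator is
self-adjoint and bounded below, with discrete spectrum
$\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$; see \cite{BKu}. The operator
$H_0=H(0)$ is the Neumann--Kirchhoff Laplacian, and the \emph{Robin--Neumann
gaps} are
\[
d_n(\sigma)=\lambda_n(\sigma)-\lambda_n(0).
\]

Let $(f_n^\sigma)$ be any orthonormal basis of eigenfunctions. We omit $\sigma$
when it is fixed. If $\lambda_n=k_n^2$ with $k_n>0$, the \emph{amplitudes}
$A_{n,b}$ are defined by
\begin{equation}\label{eq:amp}
f_n|_b(x)=A_{n,b}\,e^{ik_nx}+A_{n,\hat b}\,e^{ik_n(\ell_b-x)} .
\end{equation}
For the finitely many $n$ with $\lambda_n\le0$ we set $A_{n,b}=0$. Constants in
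$O(\cdot)$ may depend on $\Gamma$ and $\sigma$, but not on $n$ or $N$.

\subsection{$s$ domains and the Robin map}\label{sub:robin}

This subsection is needed only for the index formula, where all functions are
real. Orient the edges so that every vertex of degree two has one incoming and
one outgoing edge, and differentiate along the orientation. Interior points of
edges count as points of degree two. At such a point, the subscripts $1$ and $2$
denote limits from the incoming and outgoing side.

For $s=\cot\alpha\in\R\cup\{\infty\}$, with $0\le\alpha<\pi$, put
\[
\gamma u=u\cos\alpha-u'\sin\alpha,\qquad
\gamma^\star u=u\sin\alpha+u'\cos\alpha .
\]
Let $f$ be an eigenfunction of $H_0$ that does not vanish at any vertex of degree
greater than two. Then $f$ vanishes identically on no edge, since otherwise
unique continuation through the vertices of degree two would give $f\equiv0$. So
its zero set $Z$ is finite and consists of points of degree two with $f'\ne0$.
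We write $\phi_\infty=|Z|$.

The \emph{$s$ points} of $f$ are the points of degree two where $\gamma f=0$,
that is, $f'=sf$. Call their set $B$; for $s=\infty$ it is $Z$. The components of
$\Gamma\setminus B$ are the \emph{$s$ domains}, and their number is $\nu_s$.

Let $H_B$ be the Laplacian on $\Gamma$ cut at $B$, with $\gamma_1u=\gamma_2u=0$
on $B$ and Neumann--Kirchhoff conditions elsewhere. Let $c$ lie outside its
spectrum. For each $w\in\R^B$ there is a unique solution $u^w$ of $-u''=cu$ on
the cut graph with $\gamma_1u=\gamma_2u=w$ on $B$ and Neumann--Kirchhoff
conditions elsewhere. The \emph{Robin map} is
\[
\Lambda_s(c)\,w=\gamma_1^\star u^w-\gamma_2^\star u^w .
\]
We write $\Pos$ and $\Mor$ for the numbers of its positive and negative
eigenvalues.

\section{Statement of Main Results}\label{sec:results}

\subsection{Results concerning the Robin--Neumann gap}

\begin{thm}\label{thm:lip}
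For every $M\ge0$, the functions $d_n$ are Lipschitz on $[-M,\infty)$ with a
constant independent of $n$. On each compact set they are uniformly bounded and
have a uniformly convergent subsequence.
\end{thm}

\begin{thm}[Main theorem]\label{thm:mean}
For every $\sigma\in\R$,
\[
\sum_{n=1}^Nd_n(\sigma)=\frac{2\sigma N}{L}\sum_{v\in\VR}\frac1{\deg(v)}+O(1).
\]
In particular, \eqref{eq:mean} holds.
\end{thm}

Theorem~\ref{thm:mean} will follow from a local Weyl law.

\begin{thm}\label{thm:weyl}
For every $\sigma\in\R$, all directed edges $b,b'$ and every vertex $v$,
\begin{align}
\sum_{n=1}^NA_{n,b}\overline{A_{n,b'}}&=\frac{N}{2L}\,\delta_{bb'}+O(1),
\label{eq:weylA}\\
\sum_{n=1}^N|f_n(v)|^2&=\frac{2N}{L\deg(v)}+O(1).\label{eq:weylv}
\end{align}
\end{thm}

\begin{rem}
Theorems~\ref{thm:mean} and~\ref{thm:weyl} contain \cite[Theorems 3.3 and
3.4]{So}. Theorem~\ref{thm:lip} corresponds to \cite[Theorem 3.1]{So}, where the
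Lipschitz bound is stated on all of $\R$. The restriction to a half-line is
necessary. For $v\in\VR$ and large negative $\sigma$, the test function
$(1-\dist(\cdot,v)/r)_+$ with $r=2\deg(v)/|\sigma|$ gives
$\lambda_1(\sigma)\le-3\sigma^2/(4\deg(v)^2)$.
\end{rem}

\subsection{Results concerning the Robin map}

\begin{thm}\label{thm:index}
Let $\lambda=\lambda_n(0)<\lambda_{n+1}(0)$, and let $f$ be a real eigenfunction
of $H_0$ for $\lambda$ that does not vanish at any vertex of degree greater than
two. If $s\ne\infty$, assume also that $\sqrt\lambda>\pi/\lmin$. Then for all
small $\epsilon>0$ the $s$ deficiency of $f$ is
\begin{equation}\label{eq:index}
n-\nu_s=\phi_\infty-\Pos\Lambda_s(\lambda+\epsilon).
\end{equation}
For $s=\infty$ it also equals $\Mor\Lambda_\infty(\lambda+\epsilon)$.
\end{thm}

\begin{rem}
Every generic eigenpair in the sense of \cite{So} meets the conditions in the
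first sentence. We follow \cite{BPS} in counting only points of degree two as
$s$ points, and in the form of the size condition. In \cite{So} that condition is
printed as $\lambda>\pi/\lmin$, which is not enough. Indeed, join two vertices by
two edges of length $2a$ and attach a pendant edge of length $a$ to each. The
first wave numbers are $0$, $a^{-1}\arctan\sqrt2$ and $\pi/(2a)$. The second
eigenfunction is generic, is strictly monotone on each edge, and has two zeros.
For $s=0$ the set $B$ is empty and \eqref{eq:index} would read $1=2$, although
$\lambda_2>\pi/a$ for small $a$.
\end{rem}

\section{Tools for the proofs of Theorems \ref{thm:lip}, \ref{thm:mean} and
\ref{thm:weyl}}\label{sec:tools}

We need three standard facts, whose short proofs we include.

\begin{lem}[Weyl's law]\label{lem:weyl}
$k_n=\pi n/L+O(1)$.
\end{lem}

\begin{proof}
The functions vanishing at all vertices have codimension $V$ in $H^1(\Gamma)$. On
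them, $Q_\sigma$ is the form of the Dirichlet Laplacian on the separate edges. By
the min-max principle, the number of eigenvalues $\lambda_n\le K^2$ differs by at
most $V$ from $\sum_e\lfloor K\ell_e/\pi\rfloor=LK/\pi+O(1)$.
\end{proof}

\begin{lem}\label{lem:bound}
If $\lambda_n\ge4/\lmin^2$, then $|A_{n,b}|^2+|A_{n,\hat b}|^2\le2/\lmin$ for
all $b$, and hence $|f_n|^2\le4/\lmin$ on $\Gamma$.
\end{lem}

\begin{proof}
Since $\bigl|\int_0^{\ell_b}e^{2ik_nx}dx\bigr|\le1/k_n\le\lmin/2$, formula
\eqref{eq:amp} gives
\[
1\ge\int_b|f_n|^2\ge\Bigl(\ell_b-\frac1{k_n}\Bigr)
\bigl(|A_{n,b}|^2+|A_{n,\hat b}|^2\bigr)
\ge\frac{\lmin}{2}\bigl(|A_{n,b}|^2+|A_{n,\hat b}|^2\bigr).\qedhere
\]
\end{proof}

\begin{lem}[Ky Fan's inequality]\label{lem:fan}
Let $S_N(\sigma)=\sum_{n\le N}\lambda_n(\sigma)$. For all $\sigma,\tau\in\R$,
\[
S_N(\tau)\le S_N(\sigma)+(\tau-\sigma)\sum_{n\le N}R(f_n^\sigma).
\]
\end{lem}

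\begin{proof}
The right side is $\sum_{n\le N}Q_\tau(f_n^\sigma)=\sum_mw_m\lambda_m(\tau)$,
where $w_m=\sum_{n\le N}|\langle f_n^\sigma,f_m^\tau\rangle|^2$. These weights
lie in $[0,1]$ and add up to $N$, so the sum is at least $S_N(\tau)$.
\end{proof}

\section{Proofs for Theorems \ref{thm:lip}, \ref{thm:mean} and
\ref{thm:weyl}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lip}}

This theorem is not used in the other proofs. By Lemma~\ref{lem:fan}, $S_N$ is
concave. Hence it is locally Lipschitz, with derivative
$\sum_{n\le N}R(f_n^\sigma)$ almost everywhere. So $\lambda_n=S_n-S_{n-1}$ is
locally Lipschitz, with derivative $R(f_n^\sigma)$ almost everywhere.

It remains to bound $R(f_n^\sigma)$ for $\sigma\ge-M$. If
$\lambda_n\ge4/\lmin^2$, use Lemma~\ref{lem:bound}. Otherwise
$\|f_n'\|^2\le4/\lmin^2+MR(f_n)$. The Sobolev inequality
$R(u)\le\eta\|u'\|^2+C_\eta\|u\|^2$, with $\eta M\le1/2$, then bounds $R(f_n)$.
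The last assertion follows from $d_n(0)=0$ and the Arzel\`a--Ascoli theorem.
\qed

\subsection{Proof of Theorem \ref{thm:weyl}}\label{sub:weyl}

Choose a real $\chi\in C_c^\infty(0,\lmin/2)$ with $\|\chi\|^2=1/(2\pi)$. Its
Fourier transform $\widehat\chi(t)=\int\chi(x)e^{-itx}dx$ decays faster than any
power, and $\int_\R|\widehat\chi|^2=1$. Let $u_{b,\xi}$ be the wave packet equal
to $\chi(x)e^{i\xi x}$ on $b$ and to zero on the other edges, and put
\[
c_{n,b}(\xi)=\langle f_n,u_{b,\xi}\rangle=\int_bf_n(x)\chi(x)e^{-i\xi x}\,dx .
\]

\emph{Step 1: Parseval's identity.} The packet $u_{b,\xi}$ lives on the first
half of $b$, so packets on different directed edges have disjoint supports.
Therefore
\[
\sum_{n=1}^\infty c_{n,b}(\xi)\,\overline{c_{n,b'}(\xi)}=\frac{\delta_{bb'}}{2\pi}.
\]
The series of absolute values is at most $1/(2\pi)$, so we may integrate term by
term. For large $N$, Lemma~\ref{lem:weyl} gives
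\begin{equation}\label{eq:parseval}
\sum_{n=1}^\infty I_n=\frac{k_N}{2\pi}\,\delta_{bb'}=\frac N{2L}\,\delta_{bb'}+O(1),
\qquad\text{where } I_n=\int_0^{k_N}c_{n,b}\,\overline{c_{n,b'}}\,d\xi .
\end{equation}

\emph{Step 2: the individual terms.} By Plancherel's theorem,
$|I_n|\le2\pi\|\chi\|_\infty^2$. So the finitely many $n$ with
$\lambda_n<4/\lmin^2$ contribute $O(1)$. For the other $n$ the amplitudes are
bounded by Lemma~\ref{lem:bound}, and \eqref{eq:amp} gives
\[
c_{n,b}(\xi)=A_{n,b}\,\widehat\chi(\xi-k_n)
+A_{n,\hat b}\,e^{ik_n\ell_b}\,\widehat\chi(\xi+k_n).
\]
Since $\widehat\chi$ is bounded and
$\int_0^\infty|\widehat\chi(\xi+k_n)|\,d\xi=O(n^{-2})$, we get
\[
I_n=A_{n,b}\overline{A_{n,b'}}\int_{-k_n}^{k_N-k_n}|\widehat\chi(t)|^2\,dt+O(n^{-2}).
\]
The last integral is $1$ for $n\le N$ and $0$ for $n>N$, up to the tails of
$|\widehat\chi|^2$ over $|t|\ge k_n$ and $|t|\ge|k_N-k_n|$. By
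Lemma~\ref{lem:weyl} and the decay of $\widehat\chi$,
\[
I_n=A_{n,b}\overline{A_{n,b'}}\;\mathbf 1_{n\le N}
+O\bigl(n^{-2}+(1+|N-n|)^{-2}\bigr).
\]
The errors sum to $O(1)$, so \eqref{eq:parseval} becomes \eqref{eq:weylA}.

\emph{Step 3: the vertex values.} For $b\in E_v$, formula \eqref{eq:amp} gives
$2A_{n,b}=f_n(v)+(f_n|_b)'(0)/(ik_n)$. Sum over $b\in E_v$ and use
\eqref{eq:delta} and Lemma~\ref{lem:bound}:
\[
4\Bigl|\sum_{b\in E_v}A_{n,b}\Bigr|^2
=\Bigl|\deg(v)+\frac{\sigma_v}{ik_n}\Bigr|^2|f_n(v)|^2
=\deg(v)^2|f_n(v)|^2+O(n^{-2}).
\]
By \eqref{eq:weylA}, the left side sums over $n\le N$ to $2N\deg(v)/L+O(1)$.
This proves \eqref{eq:weylv}. \qed

\subsection{Proof of Theorem \ref{thm:mean}}\label{sub:mean}

Apply Lemma~\ref{lem:fan} to the two couplings $0$ and $\sigma$, in both orders.
For either sign of $\sigma$ this gives
\[
\sigma\sum_{n\le N}R(f_n^\sigma)\;\le\;\sum_{n\le N}d_n(\sigma)\;\le\;
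\sigma\sum_{n\le N}R(f_n^0).
\]
By \eqref{eq:weylv}, both outer terms equal
$\frac{2\sigma N}{L}\sum_{v\in\VR}1/\deg(v)+O(1)$. \qed

\section{Tools for the proof of Theorem \ref{thm:index}}\label{sec:tools2}

We use the notation of Subsection~\ref{sub:robin}. Let $X$ be the space $H^1$ of
the graph cut at $B$, so that its elements may jump at $B$. For $u,g\in X$ put
\[
q_c(u,g)=\int_\Gamma(u'g'-cug)+s\sum_B(u_2g_2-u_1g_1),
\]
with the sum omitted if $s=\infty$. For $s\ne\infty$, integration by parts shows
that $q_c$ is the form of $H_B-c$ on $X$. For $s=\infty$ the form of $H_B-c$ is
the restriction of $q_c$ to the functions vanishing on $B$. In both cases the
restriction of $q_c$ to $H^1(\Gamma)$ is the form of $H_0-c$.

Let $N_0(c)$ and $N_B(c)$ count the eigenvalues of $H_0$ and $H_B$ below $c$.
These numbers are the negative indices of the corresponding forms. Recall that
negative indices add over a direct sum that is orthogonal for the form.

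\begin{lem}\label{lem:split}
If $c$ lies outside the spectra of $H_0$ and $H_B$, then $\Lambda=\Lambda_s(c)$
is symmetric and invertible, and
\[
N_B(c)=N_0(c)+\Pos\Lambda\quad(s\ne\infty),\qquad
N_0(c)=N_B(c)+\Mor\Lambda\quad(s=\infty).
\]
\end{lem}

\begin{proof}
If $\Lambda w=0$, then $u^w$ and its derivative are continuous at $B$. So
$u^w\in\ker(H_0-c)=\{0\}$ and $w=0$. Thus $\Lambda$ is invertible. Let
$U=\{u^w:w\in\R^B\}$.

Suppose $s\ne\infty$. On both sides of $B$ we have
$(u^w)'-su^w=-w/\sin\alpha$. Integration by parts, and the identity
$u=\cos\alpha\,\gamma u+\sin\alpha\,\gamma^\star u$, give
\[
q_c(u^w,g)=-\frac1{\sin\alpha}\sum_Bw\,(g_1-g_2),\qquad
u^w_1-u^w_2=\sin\alpha\;\Lambda w .
\]
By the second formula, each prescribed set of jumps is attained by exactly one
element of $U$. Hence $X=H^1(\Gamma)\oplus U$. By the first formula this sum is
$q_c$-orthogonal, and $q_c(u^w,u^{\tilde w})=-\langle w,\Lambda\tilde w\rangle$.
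So $\Lambda$ is symmetric and the negative index of $q_c$ on $U$ is
$\Pos\Lambda$.

Suppose $s=\infty$. Then $u^w$ is continuous and equals $w$ on $B$, and
$q_c(u^w,g)=\langle\Lambda w,g|_B\rangle$ for $g\in H^1(\Gamma)$. So
$H^1(\Gamma)=\{g:g|_B=0\}\oplus U$ is a $q_c$-orthogonal sum, $\Lambda$ is
symmetric, and the negative index on $U$ is $\Mor\Lambda$.
\end{proof}

\section{Proof for Theorem \ref{thm:index}}\label{sec:index}

It remains to count the eigenvalues of $H_B$. In \cite{So} this count is taken
from results on star graphs in \cite{AB,BKu}. We derive it directly.

\begin{lem}\label{lem:count}
Under the assumptions of Theorem~\ref{thm:index}, the number of eigenvalues of
$H_B$ in $(-\infty,\lambda]$ is $\nu_\infty$ if $s=\infty$, and
$\nu_s+\phi_\infty$ otherwise.
\end{lem}

\begin{proof}
Let $u\in X$ vanish on $Z$. Away from $Z$ we have Jacobi's identity
\[
f^2\bigl((u/f)'\bigr)^2=(u')^2-\lambda u^2-(u^2f'/f)' .
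\]
Integrate it over $\Gamma$. The boundary terms at $Z$ vanish, because there
$u^2=o(\dist(\cdot,Z))$ and $f'/f=O(1/\dist(\cdot,Z))$. At the vertices outside
$B\cup Z$ they cancel by the Kirchhoff condition. For $s\ne\infty$, the terms at
$B$ give the sum in $q_\lambda$. Hence
\begin{equation}\label{eq:jacobi}
q_\lambda(u,u)=\int_\Gamma f^2\bigl((u/f)'\bigr)^2\ge0 .
\end{equation}
Equality holds exactly on the space $W$ spanned by the restrictions of $f$ to the
components of $\Gamma\setminus(B\cup Z)$. For $s=\infty$ this says that $\lambda$
is the lowest eigenvalue of $H_B$ and has multiplicity $\nu_\infty$.

Let $s\ne\infty$. Then $B\cap Z=\emptyset$, since $f'\ne0$ on $Z$. On each edge,
$\gamma f$ is a nonzero sinusoid of frequency $\sqrt\lambda>\pi/\lmin$, so it
has an interior zero. Therefore the $s$ domains are trees. Cutting them at $Z$
adds one component for each point, so $\dim W=\nu_s+\phi_\infty$. Let $F$ be the
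span of the eigenfunctions of $H_B$ with eigenvalues at most $\lambda$. Since
$q_\lambda$ vanishes on $W$, the min-max principle gives
$\dim F\ge\nu_s+\phi_\infty$.

Conversely, suppose that $u\in F$ vanishes on $Z$. Then $q_\lambda(u,u)\le0$, so
$u\in W$ by \eqref{eq:jacobi}. Moreover $u$ is $C^1$ across $Z$, where $f'\ne0$.
So $u$ is a constant multiple of $f$ on each $s$ domain. The kernel of the
restriction map $F\to\R^Z$ thus has dimension at most $\nu_s$, and
$\dim F\le\nu_s+\phi_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $c=\lambda+\epsilon$ such that neither $H_0$ nor $H_B$ has an eigenvalue in
$(\lambda,c]$. Then $N_0(c)=n$, and $N_B(c)$ is given by Lemma~\ref{lem:count}.
For $s\ne\infty$, Lemma~\ref{lem:split} reads
$\nu_s+\phi_\infty=n+\Pos\Lambda_s(c)$, which is \eqref{eq:index}. For
$s=\infty$ it reads $n=\nu_\infty+\Mor\Lambda_\infty(c)$. This also gives
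\eqref{eq:index}, because $\Lambda_\infty(c)$ is an invertible symmetric matrix
of size $\phi_\infty$.
\end{proof}

\section{Discussion and further remarks}\label{sec:discussion}

\subsection{The Robin--Neumann gap}

Steps 1 and 2 of Subsection~\ref{sub:weyl} never use the vertex conditions,
except through Weyl's law. This explains why the second moments
\eqref{eq:weylA} see neither the connectivity of the graph nor the arithmetic of
its edge lengths. The degree enters only in Step 3, as the number of uncorrelated
terms in a sum. The same proof allows a different real coupling $\sigma_v$ at
each vertex, and gives
\[
\sum_{n\le N}d_n=\frac{2N}{L}\sum_v\frac{\sigma_v}{\deg(v)}+O(1).
\]

The remainder in Theorem~\ref{thm:mean} need not converge. On an interval with a
positive coupling at its midpoint, every second gap is zero \cite{BK}, while the
mean gap is positive.

\subsection{The index formula}

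Lemma~\ref{lem:split} shows that the Robin map is, up to sign, the matrix of
$q_c$ on the $q_c$-orthogonal complement of one form domain in another. The size
condition on $\lambda$ is used only to ensure that the $s$ domains are trees, and
may be replaced by that assumption. The statements of \cite{So} about the
spectral flow itself are not treated here; for these see \cite{BPS}.

\end{document}
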